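\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \P{{\mathbb P}}
\def \Q{{\mathbb Q}}
\def \O{{\mathcal O}}

\begin{document}

\title{Remarks on cubic cones and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the variety of lines of a smooth cubic fourfold over a number
field. Amerik and Voisin, and later Amerik, Bogomolov and Rovinsky, proved
that rational points are potentially dense on $X$ when the cubic is
sufficiently general. We give a short geometric proof. It works for every
smooth cubic containing no plane, and in particular whenever $X$ has cyclic
geometric Picard group. Its only arithmetic input is the potential density
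of curves of genus at most one.
\end{abstract}

\section{Introduction}

A variety over a number field is called potentially dense if its rational
points over some finite extension of that field are Zariski-dense.
Conjecturally, every smooth projective variety with trivial canonical class
has this property \cite{C}. Among simply-connected varieties, most of the
known cases rely on a fibration in abelian varieties or on an infinite group
of automorphisms, as in the work of Bogomolov and Tschinkel \cite{BT} and of
Hassett and Tschinkel \cite{HT}. Neither exists when the Picard group is
cyclic.

The first simply-connected examples with trivial canonical class and cyclic
Picard group were found by Amerik and Voisin \cite{AV}: the variety of lines
$X$ of a sufficiently general cubic fourfold $V$ is potentially dense. They
start from the lines in a three-nodal hyperplane section of $V$, which form a
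surface birational to an abelian surface, and show that the images of a
suitable such surface under the iterates of Voisin's map $f:X\dasharrow X$ are
Zariski-dense. This requires $l$-adic Abel-Jacobi invariants and a
classification of the invariant divisors which could contain these images.

Amerik, Bogomolov and Rovinsky \cite{ABR} found a second proof, for cubics
outside a thin subset of the parameter space, chosen so that in particular
$Pic(X)=\Z$. They linearize $f$ near a fixed point, using a $p$-adic version of
Siegel's theorem and bounds for linear forms in logarithms. They then exclude
invariant divisors according to their Kodaira dimension, with the help of
minimal model theory and Hodge theory. Very recently, Xu \cite{X} has obtained
the result for all smooth cubics. His argument combines $l$-adic invariants,
Faltings' isogeny theorem, Hilbert irreducibility, $p$-adic interpolation and
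the birational geometry of hyperk\"ahler varieties, together with Gong's
theorem \cite{Go} on Lagrangian fibrations.

Our aim is to prove, with none of these tools, that {\it $X$ is potentially
dense whenever $V$ is smooth and contains no plane} (Theorem \ref{main}). This
covers all the cubics of \cite{AV} and \cite{ABR}, since $Pic(X)=\Z$ rules out
planes. In view of \cite{X}, what is new is the proof and not the statement.

We keep the plan of \cite{AV} but iterate a different surface. The cubic $V$
contains two cones over plane cubics $E$ and $E'$ with a common vertex. They
give a surface $\Sigma\subset X$ which is birational to $E\times E'$ and
contains a copy of $E$. The map $f$ preserves this curve and has degree four on
it, whereas it has degree at most three on $\Sigma$. As a result, the surfaces
$f^n(\Sigma)$ have more and more branches along $E$, permuted transitively by
monodromy. Surfaces which behave in this way and are isotropic for the
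symplectic form cannot all lie in one divisor. This last statement is proved in
Section 2, and the rest in Section 3.

Several ingredients are borrowed. The cones, and the action of $f$ on them,
appear in \cite[\S 3.3]{ABR}, where they serve to count periodic points; for the
cones see also \cite[\S 4]{LLSS} and \cite{NO}. Xu \cite{X} also uses the rank
of the Hessian to find a pair of cones on every cubic without planes, as a step
towards constructing three-nodal sections. The parametrization of $\Sigma$ by
pairs of lines through a point is that of Clemens and Griffiths \cite{CG}. The
restriction of the symplectic form to a divisor is exploited in \cite{AV} and
\cite{ABR}, and one of the cases in \cite{ABR} is treated by applying
Jouanolou's theorem to its kernel. The general results on fixed points in
\cite[\S 2]{ABR} are neither used nor reproved here.

\section{Isotropic surfaces through a curve}

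In this section we work over $\C$. A {\it first integral} of a rational vector
field $\xi$ is a rational function $g$ with $\xi(g)=0$. We need a version of the
theorem of Darboux and Jouanolou. The argument is the classical one with
logarithmic forms (\cite{J}, \cite{Gh}), and we give it in full.

\begin{lemm}\label{darboux}
Let $\xi$ be a rational vector field on a smooth projective variety $M$, and let
$S_1,S_2,\dots$ be distinct irreducible hypersurfaces. Suppose that at a general
point of each $S_n$ the field $\xi$ is regular and tangent to $S_n$. Then, for
infinitely many $n$, some first integral of $\xi$ has a pole along $S_n$.
\end{lemm}

{\it Proof:} Let $W$ be the vector space of rational 1-forms which locally differ
from $\sum c_n\,ds_n/s_n$ by a regular form. Here $s_n$ is a local equation of
$S_n$, and the $c_n$ are constants, almost all zero. A given sequence $(c_n)$
occurs exactly when the class $\sum c_n[S_n]$ vanishes in the finite-dimensional
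space $H^1(M,\Omega^1)$. Hence $W$ has infinite dimension.

Let $Z$ be the polar divisor of $\xi$. For $\alpha\in W$ we have
$d\alpha\in H^0(M,\Omega^2)$. We also have $\alpha(\xi)\in H^0(M,\O(Z))$, because
$\xi(s_n)$ vanishes along $S_n$. So the subspace
$$W_0=\{\alpha\in W\ |\ d\alpha=0,\ \alpha(\xi)=0\}$$
still has infinite dimension. The forms in $W$ with poles in a fixed finite set of
hypersurfaces make up a finite-dimensional space, so infinitely many $S_n$ occur
as poles of forms in $W_0$.

Choose $\alpha_1,\dots,\alpha_r\in W_0$ forming a basis of the span of $W_0$ over
the field $\C(M)$, and write any $\alpha\in W_0$ as $\sum g_i\alpha_i$. By
Cartan's formula, the Lie derivative along $\xi$ kills $W_0$. Thus
$\sum\xi(g_i)\alpha_i=0$, and the $g_i$ are first integrals. Finally, a pole of
$\alpha$ is either one of the finitely many poles of the $\alpha_i$, or a pole of
some $g_i$. \hfill$\square$

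\medskip

Now let $X$ be a smooth projective fourfold with a holomorphic symplectic form
$\sigma$. A surface $\Sigma\subset X$ is {\it isotropic} if $\sigma$ vanishes on
its smooth part. We write $\tilde\Sigma$ for the normalization. The points of
$\tilde\Sigma$ above $x\in\Sigma$ correspond to the {\it branches} of $\Sigma$ at
$x$, that is, to the irreducible components of its analytic germ.

\begin{prop}\label{criterion}
Let $E\subset X$ be an irreducible curve, and let $\Sigma_1,\Sigma_2,\dots$ be
irreducible isotropic surfaces in $X$. Suppose that $\tilde\Sigma_n$ contains an
irreducible curve $E_n$ which is mapped onto $E$ with degree $d_n$, and that
$d_n\to\infty$. Then $\bigcup_n\Sigma_n$ is Zariski-dense in $X$.
\end{prop}

{\it Proof:} Suppose not. The normalization of a given surface has only finitely
many curves above $E$, so no surface is repeated infinitely often. Passing to a
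subsequence, we may assume that the $\Sigma_n$ are distinct and lie in an
irreducible divisor $D$. Let $\mu:M\to D\subset X$ be a desingularization. The
form $\mu^*\sigma$ has rank two at a general point, and its kernel is spanned by a
rational vector field $\xi\neq 0$.

Discarding finitely many $n$, we may assume that $\Sigma_n$ meets the open subset
of $D$ over which $\mu$ is an isomorphism and $\xi$ is regular. Let $S_n\subset M$
be its strict transform. At a general point of $\Sigma_n$ we have
$$TD^{\perp}\subset T\Sigma_n^{\perp}=T\Sigma_n,$$
so $\xi$ is tangent to $S_n$. By Lemma \ref{darboux}, after passing to a
subsequence again, each $S_n$ is a pole of a first integral.

The first integrals form the function field of a smooth projective variety $T$.
Its dimension is one or two, since there are non-constant first integrals and
$\xi\neq 0$. Blowing up $M$, we may assume that the natural map $\pi:M\to T$ is a
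morphism. No $S_n$ dominates $T$, because a function coming from $T$ has a pole
along it. We measure degrees by a very ample class on $X$ and by its pull-backs,
which are nef.

\smallskip

{\it Case 1: $T$ is a curve.} The $S_n$ are components of fibers of $\pi$, so the
$\Sigma_n$ have bounded degree. But $\Sigma_n$ has at least $d_n$ branches at a
general point of $E$. Its multiplicity at this point, and therefore its degree, is
at least $d_n$. This is a contradiction.

\smallskip

{\it Case 2: $T$ is a surface.} Take a non-zero rational 2-form $\theta$ on $T$.
The forms $\mu^*\sigma$ and $\pi^*\theta$ have the same kernel, so
$\mu^*\sigma=g\,\pi^*\theta$ for a rational function $g$. Both are closed, so
$dg\wedge\pi^*\theta=0$, and contracting with $\xi$ gives $\xi(g)=0$. Thus $g$
comes from $T$, and we may assume that $\mu^*\sigma=\pi^*\theta$. This form is
non-zero on every subvariety dominating $T$, and zero on every subvariety of
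$\mu^{-1}(E)$. Hence $\mu^{-1}(E)$ does not dominate $T$.

Choose a dense open set $T_0\subset T$ over which $\pi$ is smooth and its fibers
miss $\mu^{-1}(E)$. Let $\delta$ be the degree of these fibers. For all but
finitely many $n$, the surface $S_n$ meets $\pi^{-1}(T_0)$, and then
$\gamma=\pi(S_n)$ is a curve meeting $T_0$. A desingularization $S$ of $S_n$ is
fibered over the normalization of $\gamma$. Its general fiber is mapped
generically injectively into a fiber of $\pi$ over $T_0$, so all its fibers have
degree at most $\delta$.

The surface $S$ is also mapped birationally onto the normal surface
$\tilde\Sigma_n$, so it contains a curve birational to $E_n$ and lying above it.
The image of this curve in $\gamma$ avoids $T_0$ and is therefore a point. So the
curve is a component of a fiber, which gives $d_n\deg E\leq\delta$. This again
contradicts $d_n\to\infty$. \hfill$\square$

\section{Lines on a cubic fourfold}

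From now on $V\subset\P^5$ is a smooth cubic which contains no plane over $\C$, and
$X$ is its variety of lines. We write the equation of $V$ as $G(x,x,x)=0$ with $G$
symmetric and trilinear, so that the tangent hyperplane $T_xV$ is given by
$G(x,x,\cdot)=0$. We use the same letter for a point of $\P^5$ and a vector above
it, and likewise for linear subspaces. Note that no hyperplane section of $V$ is a
cone: every cubic surface contains a line, so a cone over it contains a plane.

We shall use three standard facts.

\begin{enumerate}
\item[(a)] No hyperplane is tangent to $V$ along a curve, since the Gauss map of a
smooth cubic is finite.

\item[(b)] (\cite[\S 6]{CG}.) For a line $l=\langle x,y\rangle\subset V$, let $P_l$
be the intersection of the tangent hyperplanes at the points of $l$. It is given by
$$G(x,x,\cdot)=G(x,y,\cdot)=G(y,y,\cdot)=0.$$
Either $P_l$ is a plane ($l$ is {\it of the first type}) or it is a 3-space ($l$ is
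{\it of the second type}). In the latter case
$N_{l/V}\cong N_{l/P_l}\oplus\O(-1)$, so every first-order deformation of $l$ in $V$
stays in $P_l$.

\item[(c)] The variety $X$ is a smooth irreducible projective fourfold, and a
generator of $H^{3,1}(V)$ induces a symplectic form $\sigma$ on it \cite{BD}. If
$l_1,l_2,l_3:U\to X$ are morphisms from a smooth variety such that
$l_1(s)+l_2(s)+l_3(s)$ is a plane section of $V$ for every $s\in U$, then
$l_1^*\sigma+l_2^*\sigma+l_3^*\sigma=0$. This is Mumford's theorem, in the form of
\cite[Proposition 10.24]{V2}, applied to the rationally equivalent plane sections
of $V$; see \cite{V1}.
\end{enumerate}

Voisin's map \cite{V1} is defined on the open set of lines of the first type by
$$V\cap P_l=2l+f(l).$$
By (c) we have $f^*\sigma=-2\sigma$, so $f$ is a local isomorphism at every such
line.

\subsection{A pair of cones}

By the {\it rank} of a point $p\in V$ we mean the rank of the bilinear form
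$G(p,\cdot,\cdot)$. Let $R_p$ be the kernel of this form. It lies in $T_pV$ and does
not contain $p$. Choose coordinates $(t,u,v,w,y,z)$ with $p=(1,0,\dots,0)$ and
$T_pV=\{v=0\}$. After adding to $t$ a linear form in the other variables, the
equation of $V$ becomes
$$t^2v+t\,q(u,w,y,z)+c(u,v,w,y,z)=0.$$
The rank of $p$ is $2+{\rm rank}(q)$. It is at least three, because $V\cap T_pV$ is
not a cone.

If the rank is four, we may take $q=uw$. The 3-spaces
$$Q=\{v=u=0\},\qquad Q'=\{v=w=0\}$$
then meet $V$ in cones with vertex $p$, and $Q\cap Q'=\langle p,R_p\rangle$. Let $E$
and $E'$ be the plane cubics cut out on these cones by $t=0$. They contain no line,
so they are reduced and irreducible.

\begin{prop}\label{cones}
There is a point $p\in V$ of rank four for which at least one of $E$, $E'$ is smooth.
If $V$ is defined over $\bar\Q$, one can take $p\in V(\bar\Q)$.
\end{prop}

{\it Proof:} The map $p\mapsto G(p,\cdot,\cdot)$ embeds the fourfold $V$ in the
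projective space of symmetric $6\times6$ matrices. Matrices of rank at most four
have codimension three there. So $V$ contains an irreducible projective curve $B$ of
points of rank at most four, defined over $\bar\Q$ if $V$ is. We show that a general
point of $B$ has the required properties.

Suppose first that all points of $B$ have rank three. The spaces $R_p$ then form a
vector bundle $R$ of rank three on $B$, and $G$ gives an isomorphism
$\O^6/R\cong(\O^6/R)^*(1)$. Hence $2\deg R^*=3\deg B>0$. The discriminant of the
ternary cubic $G|_R$ is a section of a positive power of $\det R^*$, so it vanishes
at some $p\in B$. This gives a non-zero $a\in R_p$ with $G(a,a,R_p)=0$.

The tangent space to the variety of symmetric forms of a given rank consists of the
forms which vanish on the kernel. A non-zero Zariski tangent vector to $B$ at $p$
therefore gives a vector $r\in T_pV$, not proportional to $p$, with
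$G(r,R_p,R_p)=0$. If $r\in\langle p,R_p\rangle$, we may subtract a multiple of $p$ and
assume $r\in R_p$. Then the cubic $G|_{R_p}$ depends on only two variables, so it
vanishes on a line, and this line spans with $p$ a plane in $V$. As there is no such
plane, $T_pV=\langle p,r,R_p\rangle$. But now $G(p,p,\cdot)$, $G(p,a,\cdot)$ and
$G(a,a,\cdot)$ all vanish on $T_pV$. So $T_pV$ is tangent to $V$ along the line
$\langle p,a\rangle$, contrary to (a).

Thus a general point of $B$ has rank four. Suppose that both cubics are singular at
such a point. Let $p$ move in a small general disc in $B$, with velocity $\dot p$. The
cone $V\cap Q$ is singular along a line $l$ through $p$, which moves holomorphically
with $p$. This line is of the second type, with $P_l=Q$, so $\dot p\in Q$ by (b). For
the same reason $\dot p\in Q'$, and hence $\dot p\in\langle p,R_p\rangle$. The
derivative $2G(p,\dot p,\cdot)$ of the linear form $G(p,p,\cdot)$ is then proportional
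to this form. So $T_pV$ is constant along $B$, contrary to (a). \hfill$\square$

\subsection{A surface and its iterates}

Fix such a point $p$, with $E$ smooth, and coordinates in which $q=uw$. Put
$H=T_pV$. We view $E$ as a curve in $X$ by identifying $a\in E$ with the line
$\langle p,a\rangle$, and we take a flex as the origin of its group law.

Let $a\in E$ be a point with $w(a)\neq0$. The forms $G(p,p,\cdot)$ and $G(p,a,\cdot)$
are non-zero multiples of $v$ and $u$, so they define $Q$. Inside $Q$, the form
$G(a,a,\cdot)$ defines the plane spanned by $p$ and the tangent line to $E$ at $a$.
Hence $\langle p,a\rangle$ is of the first type, and
$$f(a)=-2a.$$
In particular, each $f^n$ is a local isomorphism of $X$ at all but finitely many
points of $E$.

For distinct points $a\in E$ and $a'\in E'$, the equation of $V$ restricts on the
plane $\{\tau p+\alpha a+\beta a'\}$ to
$$\alpha\beta\,\bigl(w(a)u(a')\,\tau+3G(a,a,a')\,\alpha+3G(a,a',a')\,\beta\bigr)=0.$$
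This plane section consists of $\langle p,a\rangle$, $\langle p,a'\rangle$ and a third
line $\phi(a,a')\subset H$. Writing $\tilde E'$ for the normalization of $E'$, we get a
rational map
$$\phi:E\times\tilde E'\dasharrow X,$$
which is regular outside a finite set. Let $\Sigma$ be the closure of its image. For
general $(a,a')$ the line $\phi(a,a')$ misses $p$, so it determines the plane and hence
the pair $(a,a')$. Thus $\Sigma$ is a surface. It is isotropic by (c), because each of
the other two lines moves in a curve.

Choose a point $o\in E\cap E'=V\cap\{t=u=v=w=0\}$, and denote also by $o$ a point of
$\tilde E'$ above it. The line through $a$ and $o$ meets $E$ again at $-a-o$, so
\begin{equation}\label{section}
\phi(-a-o,\,o)=a
\end{equation}
for general $a\in E$. Therefore $\Sigma$ contains $E$. It follows that $f^n$ is a local
isomorphism of $X$ at a general point of $\Sigma$. The closure $\Sigma_n$ of
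$f^n(\Sigma)$ is thus an irreducible isotropic surface containing $E$.

\begin{lemm}\label{three}
On a dense open subset $\Sigma^\circ\subset\Sigma$, the map $f$ is at most
three-to-one.
\end{lemm}

{\it Proof:} We first check, as in \cite[\S 3.2]{ABR}, that $P_l\not\subset H$ for
general $l\in\Sigma$. By (a), the threefold $Y=V\cap H$ has finitely many singular
points, and so is irreducible. The lines of $\Sigma$ cover $Y$, since the only surface
with a two-parameter family of lines is the plane. As $Y$ is not a cone, a general
$l\in\Sigma$ avoids the singular points. The bundle $N_{l/Y}$ has degree zero, and its
sections generate it at a general point because the lines cover $Y$. So it is trivial
and cannot contain $N_{l/P_l}=\O(1)$. Hence $P_l\not\subset H$.

For general $l\in\Sigma$, the lines $l$ and $f(l)$ are distinct and of the first type,
since this holds at a general point of $E$. They span $P_l$, so $f(l)\not\subset H$. Let
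$\Sigma^\circ$ be the open set where all these conditions hold.

Fix $l'\in f(\Sigma^\circ)$. Let $x$ be the point $l'\cap H$, and let $x'$ be another
point of $l'$. Since $l'$ is of the first type,
$$\Lambda=\{G(x,x,\cdot)=G(x,x',\cdot)=0\}$$
is a 3-space. It contains $l'$, so $\Lambda\cap H$ is a plane.

Now let $l\in\Sigma^\circ$ be any line with $f(l)=l'$. It meets $l'$ and lies in $H$, so
it passes through $x$. The plane cubic $V\cap P_l=2l+l'$ thus has a triple point at $x$,
which means that $G(x,P_l,P_l)=0$. In particular $P_l\subset\Lambda$. So all these lines
$l$ lie in the plane $\Lambda\cap H$, and a plane contains at most three lines of $V$.
\hfill$\square$

\medskip

On $E$, the map $f$ has degree four. We now compare the two degrees.

\begin{prop}\label{growth}
For $n\geq1$, the normalization $\tilde\Sigma_n$ contains an irreducible curve $E_n$
which is mapped onto $E$ with degree at least $2^n$.
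\end{prop}

{\it Proof:} For general $a\in E$, formula (\ref{section}) shows that $\phi$ sends a
small neighbourhood of $(-a-o,o)$ into one branch $b(a)$ of $\Sigma$ at $a$. Lifting
$f^n\circ\phi$ to $\tilde\Sigma_n$ and restricting it to $E\times\{o\}$, we obtain a
morphism $E\to\tilde\Sigma_n$ which sends a general $a$ to the branch $f^n(b(a))$. Let
$E_n$ be its image. The composition
$$E\longrightarrow E_n\longrightarrow E$$
is the multiplication by $(-2)^n$, a Galois covering with group
$E[2^n]\cong(\Z/2^n)^2$. So $E_n$ is birational to $E/\Gamma$ for a subgroup
$\Gamma\subset E[2^n]$, and its degree over $E$ is $4^n/|\Gamma|$.

Suppose that $\Gamma$ contains $E[2]$. Then, for general $a$, the four branches
$f^n(b(a+e))$, $e\in E[2]$, coincide. The four branches $f(b(a+e))$ are all centered at
the point $-2a$, near which $f^{n-1}$ is injective, so they coincide too. A general point
of this common branch has four preimages in $\Sigma^\circ$, one near each of the points
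$a+e$. This contradicts Lemma \ref{three}.

Hence $\Gamma$ has at most one element of order two. It is therefore cyclic, and
$|\Gamma|\leq2^n$. \hfill$\square$

\subsection{Rational points}

Putting the pieces together, we obtain the result announced in the introduction.

\begin{theo}\label{main}
Let $V\subset\P^5$ be a smooth cubic fourfold over a number field $K$, containing no
plane over $\bar K$. Then rational points are potentially dense on its variety of lines
$X$. This holds in particular whenever $V$ is smooth and $Pic(X_{\bar K})=\Z$.
\end{theo}

{\it Proof:} Take $p\in V(\bar\Q)$ as in Proposition \ref{cones}, and choose the
coordinates over $\bar\Q$. The curves $E$ and $\tilde E'$ have genus at most one, so they
are potentially dense (see for instance \cite[Proposition 3.1]{HT}). Let $L$ be a finite
extension of $K$ over which these curves and $\phi$ are defined, and over which both
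curves have infinitely many points. The $L$-points are Zariski-dense in
$E\times\tilde E'$. Each map $f^n\circ\phi$ is defined over $L$, so they are Zariski-dense
in every $\Sigma_n$. By Propositions \ref{growth} and \ref{criterion}, the union of the
$\Sigma_n$ is Zariski-dense in $X$. Hence so is $X(L)$.

For the last assertion, a plane in a smooth cubic fourfold $V$ has degree one and
self-intersection three, so its class is not proportional to the square of the hyperplane
class. The Abel-Jacobi isomorphism of Hodge structures
$H^4(V,\Q)(1)\cong H^2(X,\Q)$ of \cite{BD} then shows that $X$ has Picard number at least
two. \hfill$\square$

\begin{rema}
The cubics containing a plane form a hypersurface in the parameter space. Our argument
does not apply to them; for this case see \cite{Go} and \cite{X}. As in \cite{AV} and
\cite{ABR}, we obtain a surface with Zariski-dense orbit under $f$, and not a single
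algebraic point with this property.
\end{rema}

\end{document}
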